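\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\ve}{\varepsilon}
\newcommand{\F}{\mathcal{F}^{\Psi}_{[L,V]}}
\newcommand{\Lone}{{\bf L}^1}
\newcommand{\Ent}{\mathcal{H}_{\ve}\big(\F\,\big|\,\Lone\big)}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{\bf A short proof of the metric entropy estimates for functions of
bounded total generalized variation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the two-sided estimate of Capuani,
Dutta and Nguyen for the $\ve$-entropy in $\Lone$ of functions of bounded
$\Psi$-total variation with values in a totally bounded metric space. The upper
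bound is obtained on one uniform grid, with no reduction to ordinary BV
functions, and the lower bound uses the packing dimension at one scale. Both
bounds hold for all $\ve>0$ and have better constants than the original ones.
\end{abstract}

\section{Introduction}

Metric entropy quantifies compactness: it is the number of bits that identify an
element of a set within a prescribed error. It is a standard tool in
approximation theory, information theory and statistics, and its systematic study
goes back to Kolmogorov and Tikhomirov \cite{KT}.

\begin{definition}
For a subset $K$ of a metric space $Y$ and $\ve>0$, denote by
$\mathcal{N}_{\ve}(K|Y)$ the least number of open balls of radius $\ve$, centered
in $Y$, whose union contains $K$. The $\ve$-entropy of $K$ is
$\mathcal{H}_{\ve}(K|Y)=\log_2\mathcal{N}_{\ve}(K|Y)$.
\end{definition}

For real functions on an interval with uniformly bounded values and total
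variation, the $\ve$-entropy in $\Lone$ grows like $1/\ve$; see \cite{BKP}, and
\cite{DN} for the analogue in several variables. Such bounds are also used to
measure the compactness of solution sets of conservation laws \cite{DLG}. For
general nonlinear fluxes, ordinary total variation has to be replaced there by a
generalized variation.

With this motivation, Capuani, Dutta and Nguyen \cite{CDN} considered the class
$\F$ of functions from $[0,L]$ to a totally bounded metric space $(E,\rho)$ whose
$\Psi$-total variation is at most $V$. Their main result
\cite[Theorem 3.1]{CDN} states that, for $0<\ve\leq 2L\Psi^{-1}(V/4)$,
\begin{equation}\label{cdn}
\frac{{\bf p}V}{2\log_2(7)\,\Psi\left(\frac{256\ve}{L}\right)}
+{\bf K}_{\frac{256\ve+2\ve}{L}}
~\leq~\Ent~\leq~
\big[3{\bf d}+\log_2(5e)\big]\frac{2V}{\Psi\left(\frac{\ve}{2L}\right)}
+{\bf H}_{\frac{\ve}{4L}}.
\end{equation}
Here ${\bf d}$ and ${\bf p}$ are the doubling and packing dimensions of $E$, while
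${\bf H}_\alpha$ and ${\bf K}_\alpha$ are the logarithms of its covering and
packing numbers. We know of no proof of \eqref{cdn} other than the original one.
Its upper bound passes to right-continuous representatives and uses stopping times
to reduce the problem to ordinary BV functions. These are projected onto a fixed
net and counted by means of an auxiliary discrete metric, a map into monotone step
functions, and Stirling's formula. Its lower bound relies on a packing estimate
proved by induction over scales.

The purpose of this note is to prove \eqref{cdn} without any of these steps. Three
observations make this possible.
\begin{itemize}
\item On a \emph{uniform} grid with $n\geq V/\Psi(h)$ cells, the increments of a
function in $\F$ have average at most $h$. This controls both the approximation
error and the number of approximants.
\item One can round each sample in a covering of a ball centered at the previous
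rounded value. An increment smaller than $kh$ then costs at most $k{\bf d}$ bits.
The bound is crude, but it is linear in $k$, so the costs can simply be added.
\item If Hamming balls are counted with an exponential weight, the $2^{\bf p}$
points given by the definition of ${\bf p}$ already suffice for the lower bound.
\end{itemize}

The tools themselves are classical. Coding each grid value relative to the
preceding one is the method of \cite{KT} for Lipschitz functions. Integrating a
variation sum over shifts of a grid is familiar from the theory of $p$-variation
\cite{Y}. Counting first the sizes of the jumps and then the values follows
\cite{CDN} (see also \cite{BKP}), where Jensen's inequality is used too, along the
stopping times. In the lower bound we keep the plan of \cite{CDN}, which is to use
step functions with values near well-separated points, and we count them by the
volume argument of coding theory \cite{G} with Chernoff's bound \cite{C}. No result
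of these papers is assumed.

Section 2 contains the definitions and the only lemma we need. In Section 3 we
state a stronger form of \eqref{cdn} and then prove its upper and lower estimates.

\section{Notation and preliminaries}

We fix $L,V>0$ and a nonempty totally bounded metric space $(E,\rho)$, and write:
\begin{itemize}
\item $B(x,r)$, for the open ball in $E$ with center $x$ and radius $r$;
\item $\Lone=\Lone([0,L],E)$, for the measurable maps $[0,L]\to E$ modulo null
sets, with the distance $\rho_{\Lone}(f,g)=\int_0^L\rho(f(t),g(t))\,dt$;
\item $g_w$, where $w=(w_0,\dots,w_{n-1})\in E^n$, for the step function equal to
$w_i$ on $[iL/n,(i+1)L/n)$ and to $w_{n-1}$ at $L$.
\end{itemize}

\subsection{Coverings, packings and dimensions}

Let $K\subseteq E$. An \emph{$\alpha$-covering} of $K$ is a set $A\subseteq E$ with
$K\subseteq\bigcup_{a\in A}B(a,\alpha)$. An \emph{$\alpha$-packing} of $K$ is a
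subset of $K$ whose distinct points are at distance greater than $\alpha$, and
$\mathcal{M}_\alpha(K|E)$ is the largest size of such a subset. We put
\[
{\bf H}_\alpha=\log_2\mathcal{N}_\alpha(E|E),\qquad
{\bf K}_\alpha=\log_2\mathcal{M}_\alpha(E|E).
\]

\begin{definition}
The doubling dimension ${\bf d}$ is the least integer such that each ball
$B(x,2\alpha)$, $x\in E$, $\alpha>0$, has an $\alpha$-covering with at most
$2^{\bf d}$ points. The packing dimension at scale $\alpha$ is
\[
{\bf p}_\alpha=\log_2\,\min_{x\in E}\mathcal{M}_\alpha\big(B(x,2\alpha)\,\big|\,E\big).
\]
\end{definition}

If no such integer ${\bf d}$ exists, we set ${\bf d}=+\infty$, and the upper
estimates are void. Applying the definition of ${\bf d}$ $k$ times gives
\begin{equation}\label{doubling}
\mathcal{N}_h\big(B(a,2^kh)\,\big|\,E\big)\leq 2^{k{\bf d}}
\qquad\text{for all } a\in E,~h>0,~k=1,2,\dots
\end{equation}
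The packing dimension ${\bf p}$ of \cite{CDN} is defined by the condition
$2^{\bf p}\leq\mathcal{M}_\alpha(B(x,2\alpha)|E)<2^{{\bf p}+1}$ for all $x\in E$ and
$\alpha>0$. We need only the first inequality, which says that
${\bf p}\leq{\bf p}_\alpha$.

\subsection{Generalized variation}

Let $\Psi:[0,+\infty)\to[0,+\infty)$ be convex, with $\Psi(0)=0$ and $\Psi(s)>0$
for $s>0$. It is strictly increasing, because
$\Psi(s)\leq\frac{s}{t}\Psi(t)<\Psi(t)$ for $0\leq s<t$.

\begin{definition}
The class $\F$ consists of the functions $f:[0,L]\to E$ such that
\[
TV^{\Psi}(f):=\sup_{0=x_0<\dots<x_m=L}~\sum_{j=1}^{m}
\Psi\big(\rho(f(x_{j-1}),f(x_j))\big)\leq V .
\]
\end{definition}

These functions are measurable. Indeed, for $a\in E$ the bounded real function
$t\mapsto\rho(f(t),a)$ cannot oscillate by a fixed amount on infinitely many
disjoint intervals. It therefore has one-sided limits everywhere and is Borel.
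Since $E$ is separable, $f$ is Borel.

\begin{lemma}\label{jensen}
Let $f\in\F$, $h>0$, and let $n\geq V/\Psi(h)$ be an integer. If
$0\leq u_1\leq v_1\leq\dots\leq u_n\leq v_n\leq L$, then
\[
\sum_{i=1}^n\rho(f(u_i),f(v_i))\leq nh .
\]
\end{lemma}

\begin{proof}
Use Jensen's inequality and the partition formed by $0$, $L$ and the points
$u_i,v_i$:
\[
\Psi\Big(\frac1n\sum_{i=1}^n\rho(f(u_i),f(v_i))\Big)
\leq\frac1n\sum_{i=1}^n\Psi\big(\rho(f(u_i),f(v_i))\big)\leq\frac Vn\leq\Psi(h).
\]
The claim follows because $\Psi$ is strictly increasing.
\end{proof}

\section{The $\ve$-entropy of the class $\F$}

\subsection{Main results}

\begin{theorem}\label{main}
Let $E$, $\Psi$, $L$ and $V$ be as in Section 2. For every $\ve>0$,
\begin{equation}\label{new}
\frac{{\bf p}_{\frac{64\ve}{L}}\,V}{2\,\Psi\left(\frac{256\ve}{L}\right)}
+{\bf K}_{\frac{258\ve}{L}}
~\leq~\Ent~\leq~
2({\bf d}+1)\left\lceil\frac{V}{\Psi\left(\frac{\ve}{2L}\right)}\right\rceil
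+{\bf H}_{\frac{\ve}{2L}} .
\end{equation}
\end{theorem}

\begin{corollary}[{\cite[Theorem 3.1]{CDN}}]
The estimate \eqref{cdn} holds for $0<\ve\leq 2L\Psi^{-1}(V/4)$.
\end{corollary}

\begin{proof}
The lower bound follows from ${\bf p}\leq{\bf p}_{64\ve/L}$ and $\log_27>1$. The
restriction on $\ve$ means that $r:=V/\Psi(\frac{\ve}{2L})\geq4$, so
\[
2({\bf d}+1)\lceil r\rceil\leq(2{\bf d}+2)\cdot2r
\leq[3{\bf d}+\log_2(5e)]\cdot 2r .
\]
Since ${\bf H}_{\ve/(2L)}\leq{\bf H}_{\ve/(4L)}$, the upper bound follows too.
\end{proof}

\begin{remark}
We state the theorem with ${\bf p}_\alpha$ for the following reason. As $E$ is
bounded, ${\bf p}_\alpha=0$ for $\alpha\geq\mathrm{diam}(E)$, so a condition imposed
at literally all scales forces ${\bf p}=0$. The first term of \eqref{cdn} carries
information only when the scales in the definition of ${\bf p}$ are restricted.
Theorem \ref{main} covers this reading as well, as long as $64\ve/L$ is one of the
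admitted scales. For example, $E=[0,1]$ has ${\bf p}_\alpha\geq1$ for $\alpha<1$, and
for $\Psi(s)=s^\gamma$, $\gamma\geq1$, both sides of \eqref{new} have order
$\ve^{-\gamma}$ as $\ve\to0$. Some restriction on the scale is necessary: in this
example the entropy vanishes for $\ve\geq L$, however large $V$ is.
\end{remark}

We now prove the two halves of Theorem \ref{main}. Both arguments apply equally if
the entropy in $\Lone$ is defined with closed balls.

\subsubsection{Upper estimate}

\begin{proof}[Proof of the upper estimate in Theorem \ref{main}]
Set
\[
h=\frac{\ve}{2L},\qquad n=\left\lceil\frac{V}{\Psi(h)}\right\rceil,\qquad
t_i=\frac{iL}{n}\quad(0\leq i\leq n).
\]
Fix an $h$-covering $A$ of $E$ with $2^{{\bf H}_h}$ points. By \eqref{doubling}, we
can also fix, for each $a\in E$ and each integer $k\geq1$, an $h$-covering $A(a,k)$
of $B(a,2^kh)$ with at most $2^{k{\bf d}}$ points.

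\medskip\noindent
{\bf 1.} \emph{Rounding.} Given $f\in\F$, define the positive integers
\[
k_i=\left\lfloor\frac{\rho(f(t_{i-1}),f(t_i))}{h}\right\rfloor+1
\qquad(1\leq i\leq n).
\]
Lemma \ref{jensen} gives $k_1+\dots+k_n\leq2n$. We successively choose points
\begin{equation}\label{choice}
a_0\in A,\qquad a_i\in A(a_{i-1},k_i)\quad(1\leq i\leq n)
\end{equation}
such that $\rho(a_i,f(t_i))<h$ for all $i$. This is possible because, once
$a_{i-1}$ has been chosen,
\[
\rho(a_{i-1},f(t_i))<h+k_ih\leq2^{k_i}h .
\]

\medskip\noindent
{\bf 2.} \emph{The error.} Let $w=(a_0,\dots,a_{n-1})$. By the triangle inequality
and Lemma \ref{jensen}, now applied to the intervals $[t_i,t_i+s]$,
\[
\rho_{\Lone}(g_w,f)
<\int_0^{L/n}\sum_{i=0}^{n-1}\Big[h+\rho\big(f(t_i),f(t_i+s)\big)\Big]\,ds
\leq\frac Ln\cdot2nh=\ve .
\]

\medskip\noindent
{\bf 3.} \emph{Counting.} The sequence $(k_i)$ is determined by the set of its
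partial sums, which is a subset of $\{1,\dots,2n\}$. Hence at most $2^{2n}$ sequences
occur as $f$ ranges over $\F$. For each of them, \eqref{choice} leaves at most
$2^{{\bf H}_h}\prod_{i}2^{k_i{\bf d}}\leq2^{{\bf H}_h+2n{\bf d}}$ possibilities for
$(a_i)$. Therefore
\[
\Ent\leq2n+2n{\bf d}+{\bf H}_h .\qedhere
\]
\end{proof}

\subsubsection{Lower estimate}

\begin{proof}[Proof of the lower estimate in Theorem \ref{main}]
Set
\[
\delta=\frac{\ve}{L},\qquad n=\left\lceil\frac{V}{\Psi(256\delta)}\right\rceil,
\qquad q=2^{{\bf p}_{64\delta}}\in\{1,2,\dots\}.
\]

\medskip\noindent
{\bf 1.} \emph{A family of step functions.} Take a $258\delta$-packing $X$ of $E$
with $2^{{\bf K}_{258\delta}}$ points. For each $x\in X$, take a $64\delta$-packing
$P_x$ of $B(x,128\delta)$ with $q$ points. Points from different sets $P_x$ are more
than $2\delta$ apart. In particular, the set of words
\[
W=\bigcup_{x\in X}(P_x)^n
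\]
has $2^{{\bf K}_{258\delta}}q^n$ elements. For $w\in W$, a variation sum of $g_w$ has
at most $n-1$ nonzero terms, each at most $\Psi(256\delta)$. Thus $g_w\in\F$.

\medskip\noindent
{\bf 2.} \emph{A ball contains few of them.} Suppose that a ball of radius $\ve$ in
$\Lone$ contains $g_v$, with $v\in(P_x)^n$. If it also contains $g_w$, with $w\in W$,
then
\[
\frac1n\sum_{i=0}^{n-1}\rho(v_i,w_i)=\frac{\rho_{\Lone}(g_v,g_w)}{L}\leq2\delta .
\]
This forces $w\in(P_x)^n$. As $P_x$ is a $64\delta$-packing, it also shows that the
number $\eta(w)$ of indices with $w_i\neq v_i$ is at most $n/32$. The number of such
words is at most
\[
\sum_{w\in(P_x)^n}q^{\,n/4-8\eta(w)}
=q^{n/4}\big(1+(q-1)q^{-8}\big)^n\leq q^{n/2}.
\]
The last inequality is trivial for $q=1$, and for $q\geq2$ it follows from
$1+2^{-7}<2^{1/4}$. Consequently, at least $2^{{\bf K}_{258\delta}}q^{n/2}$ balls of
radius $\ve$ are needed to cover the functions $g_w$, $w\in W$, and
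\[
\Ent\geq{\bf K}_{258\delta}+\frac n2\,{\bf p}_{64\delta}
\geq{\bf K}_{258\delta}+\frac{{\bf p}_{64\delta}\,V}{2\,\Psi(256\delta)} .\qedhere
\]
\end{proof}

\end{document}
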